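\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X_0}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Exp}{Exp}

\title[Moduli spaces and versality for CR submersions]{Kuranishi type moduli spaces and versality for proper CR submersions over a compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32G07, 32G05, 32V05}

\begin{document}

\begin{abstract}
Meersseman encoded the small deformations of a Levi-flat CR manifold fibering properly over the circle in the loop space of a finite-dimensional analytic space, and left open the existence of a versal deformation. We treat proper CR submersions over any compact connected manifold $M$. We construct a finite-dimensional analytic space $K$ such that $C^\infty(M,K)$ carries a complete deformation. The dimension of $K$ is given by an explicit formula, which is sharp for $\dim M\le 2$ and sharp up to a logarithmic term for infinitely many values of $\dim M$. We then prove that a versal deformation exists, in the category of Fr\'echet analytic spaces, if and only if the automorphism groups of the fibers all have the same dimension. Examples conclude the paper.
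\end{abstract}

\maketitle

\section{Introduction.}

By a theorem of Kuranishi \cite{Ku1}, which completed the deformation theory of Kodaira and Spencer \cite{KS}, all the small deformations of a compact complex manifold are induced from a single family over a finite-dimensional analytic space. Such a family is called complete. Kuranishi's family is even versal: its Kodaira--Spencer map is injective.\smallskip

In \cite{Me1}, Meersseman looks for the same statement for a proper CR submersion $\X\to\mathbb S^1$, that is, a smooth family of compact complex manifolds $X_t$ over the circle. Set
$$h^i(t)=\dim H^i(X_t,\Theta),\qquad h=\max_t h^0(t).$$
His main result \cite[Theorem 10.1]{Me1} provides a finite-dimensional analytic space $K$ whose loop space carries a complete deformation of $\X$. Near the point representing $X_t$, the space $K$ is the product of the Kuranishi space of $X_t$ with a ball, and its embedding dimension is
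\begin{equation}\label{dim}
h^1(t)-h^0(t)+r .
\end{equation}
We call $r$ the \emph{rank}. In \cite{Me1} it is the codimension of an auxiliary space of vector fields, increased by one when $\X$ is a non-trivial CR bundle. This codimension is at least $h$, but it is not computed. The loop space is versal only when $h^0(t)=r$ for all $t$. Whether another deformation can be versal in the other cases is left open, and a negative answer is expected for non-trivial CR bundles \cite[\S 5 and \S 18.2]{Me1}.\smallskip

In this paper the circle is replaced with any compact connected manifold $M$, of dimension $d$. Our first result (Theorems \ref{main} and \ref{complete}) is that a space $K$ such that $C^\infty(M,K)$ is complete always exists, with rank
$$r=h+d .$$
Over the circle, the smallest conceivable rank $h$ is attained under a non-degeneracy condition. The value $h+d$ cannot be lowered in general for $d=1$ or $d=2$, and for infinitely many $d$ it cannot be lowered by more than $\frac12\log_2d$ (section \ref{examples}). We do not determine the best value for $d\ge3$. Our example for $d=1$ also shows that the dimension formula of \cite{Me1} needs a correction: the extra dimension may be necessary when $\X$ is not a CR bundle.\smallskip

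Our second result (Theorem \ref{versal}) answers the question of versality, for every $M$:
\begin{center}
\emph{$\X$ has a versal deformation if and only if $h^0$ is constant on $M$.}
\end{center}
In particular every CR bundle has one, contrary to the expectation above. On the other hand, when $h^0$ jumps, no construction can produce one. As in \cite[\S 11.1 and \S 16]{Me1}, the bases of deformations are allowed here to be infinite-dimensional.\smallskip

We do not obtain $K$ as a leaf space, as is done in \cite{Me1}. We glue local pieces abstractly, using the spaces of isomorphisms between Kuranishi families. These spaces also appear in the description of the moduli stack of complex structures as an Artin stack \cite{Me2}. In that language, Theorem \ref{main} factors a smooth map from $M$ to the stack through a single Hausdorff chart. Constructing holomorphic gluing maps along totally real sets is an idea familiar from the work of Landweber \cite{La}, and the oscillations we use come from convex integration \cite{Gr}. Let us also mention the Maurer--Cartan description of deformations of Levi-flat structures by de Bartolomeis and Iordan \cite{BI}, and the relative Kuranishi theorem of Ortu \cite{Or}. The latter concerns polarized holomorphic submersions whose fibers have constant scalar curvature and automorphism groups of constant dimension. It is the closest result we know to the existence half of Theorem \ref{versal}.\smallskip

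Sections \ref{prelim} and \ref{setting} contain the classical results and the definitions we need, and section \ref{outline} explains the strategy. The space $K$ is constructed in sections \ref{gluing} and \ref{kurtype}. Completeness is proved in section \ref{seccomplete}, and versality is treated in sections \ref{secversal} and \ref{necessity}. Section \ref{examples} is devoted to examples.

\section{Notations and preliminaries.}\label{prelim}

\subsection{General notations}
Unless they are called Fr\'echet, analytic spaces are finite-dimensional, Hausdorff and second countable. They may be non-reduced, and tangent spaces are Zariski tangent spaces. A map from a manifold to an analytic space is smooth, or an immersion, if it is so in local embeddings. A morphism of analytic spaces is a \emph{submersion} if it is locally a projection $K\times\C^k\to K$, and is \emph{\'etale} if moreover $k=0$. A \emph{family} $\K\to K$ is a proper submersion with connected fibers $\K_z$.

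The letter $\Lambda$ denotes a finite-dimensional local $\C$-algebra. A $\Lambda$-point of $K$ is a morphism $\operatorname{Spec}\Lambda\to K$.

\subsection{Regular families}
\begin{definition}
A family $\K\to K$ is \emph{regular} if it has the following lifting property. Let $\Lambda'\to\Lambda$ be onto, let $Y'$ be a family over $\operatorname{Spec}\Lambda'$, and let $z$ be a $\Lambda$-point of $K$. Then every isomorphism $Y'|_\Lambda\simeq z^*\K$ extends to an isomorphism $Y'\simeq z'^*\K$, for some $\Lambda'$-point $z'$ extending $z$.
\end{definition}

We use three classical results.
\begin{enumerate}
\item[(K1)] (\cite{Ku1}, \cite{Ku2}, \cite{Do1}; see also \cite{CP}.) A compact complex manifold $X$ is the central fiber of a family, its Kuranishi family, whose Kodaira--Spencer map is bijective and which induces locally every analytic or smooth deformation of $X$. If complex structures $J_\nu$ converge smoothly to that of $X$, then for $\nu$ large there are biholomorphisms of $(X,J_\nu)$ onto fibers of this family which converge smoothly to the inclusion of $X$.
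\item[(K2)] (Openness of versality, \cite{Bi}, \cite{Fl}.) The Kuranishi family is regular over a neighborhood of its base point. A family $\K$ is regular if and only if, near each point $z$, it is the product of the Kuranishi family of $\K_z$ with a ball.
\item[(K3)] (\cite{Do2}, \cite{Po}.) The biholomorphisms $\psi:\K'_{z'}\to\K_z$ between fibers of two families form, with the compact-open topology, an analytic space $\Isom(\K',\K)$ over $K'\times K$. It represents the functor of isomorphisms between pull-backs of $\K'$ and $\K$.
\end{enumerate}

Let $\K$ be regular. The projection $\Isom(\K',\K)\to K'$ has the infinitesimal lifting property, so it is a submersion. The tangent space to its fiber at $\psi$ is the space $V_z$ of holomorphic sections of $T\K$ along $\K_z$. There is an exact sequence
\begin{equation}\label{exact}
0\to H^0(\K_z,\Theta)\to V_z\xrightarrow{\ a\ }T_zK\to H^1(\K_z,\Theta)\to0,
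\end{equation}
in which $a$ is the projection and the next arrow is the Kodaira--Spencer map. Taking $\K'=\K$ and $\psi=\mathrm{id}$, we see that the $V_z$ form a holomorphic vector bundle $V$ on $K$. Its rank $r$ is the \emph{rank} of the family. By \eqref{exact}, this agrees with \eqref{dim}.

A holomorphic vector field on $\K'_{z'}$ which vanishes at finitely many well chosen points is zero. Evaluation on local sections of $\K'$ through these points therefore embeds $\Isom(\K',\K)$ locally in $K'\times\K^k$. This has two consequences. First, smooth families of biholomorphisms are the same as smooth maps into $\Isom(\K',\K)$. Second, the coordinates of $v\in V_z$ in a local frame of $V$ are obtained from finitely many values of $v$ by applying a matrix holomorphic in $z$.

\section{Setting.}\label{setting}

\subsection{Proper CR submersions}
Let $M$ be a compact connected manifold of dimension $d\ge1$, without boundary. A \emph{proper CR submersion} $\pi:\X\to M$ is a proper smooth submersion with connected fibers $X_t$, together with charts $(t,x_i)$, $x_i\in\C^n$, whose transition maps $x_i=g_{ij}(t,x_j)$ are smooth and are holomorphic in $x_j$. Maps and vector fields with this regularity are called CR. A \emph{CR bundle} is a locally trivial proper CR submersion.

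We write $\Theta_\pi$ for the sheaf of CR vector fields tangent to the fibers, $H^0_t$ for $H^0(X_t,\Theta)$, and $A^p_t$ for the space of smooth $(0,p)$-forms on $X_t$ with values in $T^{1,0}X_t$. We fix a hermitian metric along the fibers.

\subsection{Deformations}
A \emph{Fr\'echet analytic space} is a germ $B=q^{-1}(0)$, where $q$ is a holomorphic map from a neighborhood $U$ of $0$ in a Fr\'echet space $\mathsf E$ to a Fr\'echet space, with $q(0)=0$. Its tangent space is $T_0B=\ker d_0q$. Its $\Lambda$-points are the $b\in\mathsf E\otimes\Lambda$ with residue in $U$ such that $q(b)=0$, where $q(b)$ is computed by Taylor's formula.

An identity \emph{holds on $B$} if, after shrinking $U$, it holds at all $\Lambda$-points for all $\Lambda$. A \emph{morphism} $B\to B'$ is a holomorphic germ $f:(\mathsf E,0)\to(\mathsf E',0)$ with $q'\circ f=0$ on $B$, taken up to equality on $B$. In finite dimension these are the usual notions, by Krull's intersection theorem.

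\begin{definition}
A \emph{deformation} of $\X$ over $B$ is given, on a finite atlas of $\X$, by transition maps $x_i=g_{ij}(t,x_j,b)$, $b\in U$. They are smooth, holomorphic in $(x_j,b)$, equal to those of $\X$ for $b=0$, and satisfy the cocycle condition on $B$. An \emph{isomorphism} is given by maps $\Phi_i(t,x_i,b)$ of the same regularity, equal to $x_i$ for $b=0$, which intertwine the transition maps on $B$. The atlas may always be refined and $U$ shrunk.
\end{definition}

This is \cite[\S 11.3]{Me1} written in charts. The \emph{Kodaira--Spencer map} $T_0B\to H^1(\X,\Theta_\pi)$ sends $v$ to the class of $\partial_bg_{ij}\cdot v$. The same formula defines the Kodaira--Spencer class of a tangent vector at a $\Lambda$-point; it is invariant under isomorphisms and compatible with pull-backs.

\begin{definition}
A deformation over $S$ is \emph{complete} if every deformation over every $B$ is isomorphic to its pull-back by a morphism $f:B\to S$. It is \emph{versal} if moreover $d_0f$ is always unique; equivalently, if moreover its Kodaira--Spencer map is injective.
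\end{definition}

\subsection{Models}
\begin{definition}
A \emph{model} of rank $r$ over an open set $O\subset M$ consists of a regular family $\K\to K$ of rank $r$, a smooth map $c:O\to K$, and a smooth family of biholomorphisms $\phi_t:X_t\to\K_{c(t)}$. It is \emph{immersed} if $c$ is an immersion.
\end{definition}

By (K1) and (K2), each point $t$ has a neighborhood carrying a model of any given rank $r\ge h^0(t)$.

Given a model, let $E$ be the set of biholomorphisms $\psi:X_t\to\K_z$ with $t\in O$ and $z\in K$. Through $\phi$, it is the fiber product $O\times_K\Isom(\K,\K)$. So $E$ is a Hausdorff smooth manifold, and $E\to O$ is a submersion whose fibers are complex manifolds of dimension $r$. The vertical tangent space at $\psi$ is $V_\psi:=V_z$, and it contains $H^0_t$ via $\psi_*$. The smooth sections of $E$ are exactly the models with family $\K$.

\section{Outline of the paper.}\label{outline}

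We build a model over $M$ by adding one ball at a time. To glue two models of rank $r$ we need a subspace of $\Isom(\K',\K'')$ which is \'etale over both bases. It is cut out by $r$ holomorphic functions whose differentials must be approximately prescribed along the overlap. Near a totally real set, derivatives in the transverse directions can be prescribed freely. The $d$ tangential derivatives are then imposed by adding a small, rapidly oscillating term. This is what the $d$ extra dimensions are used for.

Completeness follows from a fiberwise implicit function theorem. When $h^0$ is constant, the images of $a$ form a vector bundle over $M$, and the maps $M\to K$ normal to it give a versal deformation.

For the converse, we apply versality to the deformations obtained by translating $t$. The classifying map involves only a bounded number of $t$-derivatives. We deduce that the Taylor series of $a(c(t))$ has a generalized inverse which is a differential operator. Hilbert's syzygy theorem shows that the rank of $a(c(t))$ is then constant to infinite order, and a closed range argument excludes flat jumps.

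\section{Gluing of models.}\label{gluing}

The first lemma is a gluing argument in the style of \cite{WB}.

\begin{lemma}\label{glue}
Let $(\K',c',\phi')$ and $(\K'',c'',\phi'')$ be immersed models near compact sets $C'$ and $C''$. Let $\Sigma$ be a locally closed subspace of $\Isom(\K',\K'')$, \'etale over $K'$ and over $K''$, which contains $\gamma(t)=\phi''_t\circ\phi_t'^{-1}$ for $t$ near $C=C'\cap C''$. Then there is an immersed model near $C'\cup C''$ which is locally isomorphic to the first model along $C'$ and to the second along $C''$, the transition along $C$ being given by $\Sigma$.
\end{lemma}

\begin{proof}
We first make $c'$ injective. Choose metrics on $M$ and $K'$, and a small relatively compact neighborhood $O$ of $C'$. As $c'$ is locally injective, there are $\delta,\eta>0$ such that, on $\overline O$,
$$\delta\le\operatorname{dist}(t,t')\le3\delta\ \Longrightarrow\ \operatorname{dist}(c'(t),c'(t'))\ge2\eta .$$
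Let $Y=\{(t,z)\in O\times K'\mid\operatorname{dist}(z,c'(t))<\eta\}$. If $(t,z)$ and $(t',z)$ lie in $Y$, then $\operatorname{dist}(t,t')$ is either less than $\delta$ or greater than $3\delta$. Identify the two points in the first case. This is an open equivalence relation with closed graph. The quotient is therefore Hausdorff, it is \'etale over $K'$, and $t\mapsto[t,c'(t)]$ is an injective lift of $c'$. We do the same for $c''$, and pull back the families and $\Sigma$.

The projections $\sigma',\sigma''$ of $\Sigma$ are now injective on $\gamma(C)$, hence on a neighborhood of it. Suppose that $y\in\Sigma$ is close to $\gamma(t_0)$, $t_0\in C$, and that $\sigma'(y)=c'(t)$ and $\sigma''(y)=c''(t')$ with $t\in C'$, $t'\in C''$. Then $t$ is close to $t_0$, so $y=\gamma(t)$, and $t=t'\in C$. Hence, if $G$ is a small relatively compact neighborhood of $\gamma(C)$ in $\Sigma$, the compact set $(\sigma',\sigma'')(\partial G)$ misses $c'(C')\times c''(C'')$. It then misses a product neighborhood $N'\times N''$ of this set.

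The trace of $(\sigma',\sigma'')(G)$ on $N'\times N''$ is closed, and it is the graph of an isomorphism between open subsets. Gluing $N'$ to $N''$ along it gives a Hausdorff analytic space, over which the families and the maps glue.
\end{proof}

\begin{lemma}\label{immersion}
Consider a model of rank $r$ near a compact set $C'$. Assume that $r\ge h^0(t)+d$ wherever $c$ is not an immersion, and that $c$ is an immersion near a compact set $C\subset C'$. Then a small perturbation of the section $\phi$ of $E$, supported away from $C$, makes the model immersed near $C'$.
\end{lemma}

\begin{proof}
At a point where $c$ is not an immersion, $a$ has rank at least $d$. So there is a local holomorphic map $g$ from $K$ to $\C^d$ whose components are part of a system of fiber coordinates on $E$. By Whitney's theorem, immersions are dense among the maps from a $d$-ball to $\mathbb R^{2d}$. A $C^1$-small perturbation of $\phi$ supported in a small ball thus makes $g\circ c$ an immersion on any given smaller ball. Finitely many such balls, disjoint from $C$, cover the bad points of $C'$. We treat them in turn, using that being an immersion on a compact set is an open condition.
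\end{proof}

\begin{lemma}\label{stein}
Let $\gamma$ be a smooth map from an open set $O\subset\mathbb R^d$ to an analytic space $P$, and let $C\subset O$ be compact. There is a holomorphic map $\mathsf e$, from a neighborhood in $\C^d\times P$ of the graph of $\gamma|_C$ to some $\C^k$, whose differential is injective at the points of this graph.
\end{lemma}

\begin{proof}
Take embeddings $e_i$ of open sets $P_i\subset P$ in affine spaces, and a partition of unity $\chi_i$ on $O$ subordinate to the $\gamma^{-1}(P_i)$. Near the graph of $\gamma$, put
$$\rho(\tau,y)=|\operatorname{Im}\tau|^2+\sum_i\chi_i(\operatorname{Re}\tau)\,|e_i(y)-e_i(\gamma(\operatorname{Re}\tau))|^2 .$$
This function vanishes exactly on the graph. At a point of the graph, in a minimal embedding of $P$, its real Hessian is non-negative. The null space is the tangent space to the graph, which contains no complex line. So $\rho$ is strictly plurisubharmonic near the graph.

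Let $\chi\in C^\infty_c(O,[0,1])$ be equal to $1$ on $C$, and let $W$ be a small relatively compact neighborhood of the graph over the support of $\chi$. For small $\eta>0$, the function $u=\rho-\eta\chi(\operatorname{Re}\tau)$ is strictly plurisubharmonic on $W$ and non-negative on $\partial W$. Then $-1/u$ is a strictly plurisubharmonic exhaustion of $W\cap\{u<0\}$. A space with such an exhaustion is Stein \cite{Na}, so its global functions give local embeddings. Finitely many of them suffice along a compact set.
\end{proof}

\section{The Kuranishi type moduli space of a proper CR submersion.}\label{kurtype}

\begin{theorem}\label{main}
Let $\X\to M$ be a proper CR submersion over a compact connected manifold of dimension $d$, and let $h=\max h^0$.
\begin{enumerate}
\item[(i)] There is a model of rank $h+d$ over $M$. Thus $\X\simeq c^*\K$ for a regular family $\K\to K$ and a smooth map $c:M\to K$, and the embedding dimension of $K$ at $c(t)$ is
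$$h^1(t)-h^0(t)+h+d .$$
\item[(ii)] Assume that $M=\mathbb S^1$, and that the Kodaira--Spencer class of $\pi$ in $H^1(X_t,\Theta)$ is non-zero whenever $h^0(t)=h$. Then there is a model of rank $h$.
\end{enumerate}
\end{theorem}

By \eqref{exact}, no model has rank less than $h$.

\begin{proof}
We prove (i) in five steps. Put $r=h+d$.\smallskip

\noindent\emph{Step 1: framings.} There are smooth $(1,0)$ vector fields $\eta_1,\dots,\eta_r$ along the fibers of $\pi$ such that
$$\lambda_t(\xi)=\big(\langle\xi,\eta_k\rangle_{L^2(X_t)}\big)_{1\le k\le r}$$
is injective on $H^0_t$ for all $t$. Indeed, locally on $M$, the eigenspaces of $\bar\partial^*\bar\partial$ on $A^0_t$ with small eigenvalues span a smooth bundle of rank at most $h$ containing $H^0_t$ \cite{KS}. Cover $M$ with finitely many such bundles, and take the $\eta_k$ in a finite-dimensional space of fields which pairs onto the duals of all their fibers. The lines in these bundles form manifolds of real dimension at most $d+2h-2<2r$. The vanishing of $\lambda_t$ on one line imposes $2r$ independent real conditions. So a generic choice works, by Sard's theorem.

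A \emph{framing} of a model of rank $r$ is a continuous family of isomorphisms $\theta:V_\psi\to\C^r$, defined for $\psi$ in a neighborhood of the section $\phi$ of $E$, and equal to $\lambda_t$ on $H^0_t$. It remains a framing for all sections uniformly close to $\phi$.\smallskip

\noindent\emph{Step 2: local models.} Let $(\mathcal Q\to Q,c^Q,\phi^Q)$ be a model of rank $h$ near a point $t_0$, with $Q$ embedded in an affine space. By a partition of unity, choose a continuous projection $\mathrm{pr}$ of $T\mathcal Q$ onto the tangent bundle along the fibers. For a linear map $\mu$ from the affine space to $\C^r$, set
$$\theta^Q(v)=\lambda_t(\psi_*^{-1}\mathrm{pr}\,v)+\mu(av),\qquad v\in V^Q_\psi .$$
This equals $\lambda_t$ on $H^0_t=\ker a$. Choose $\mu$ so that $\theta^Q$ is injective at $\phi^Q_{t_0}$, and choose a linear map $\jmath:\C^d\to\C^r$ onto a complement of its image. Then $\theta^Q\oplus\jmath$ is invertible near the section $\phi^Q$, over a neighborhood of a closed coordinate ball $C''\subset\mathbb R^d$ around $t_0$. Put
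$$K''=Q\times\C^d,\qquad\K''=\mathcal Q\times\C^d,\qquad c''(t)=(c^Q(t),t).$$
With $\phi''$ induced by $\phi^Q$, this is an immersed model of rank $r$. For any $\epsilon,N>0$ it has the framing
\begin{equation}\label{framing}
\theta''(v,\dot\tau)=\theta^Q(v)+\jmath(d_\tau w\cdot\dot\tau),\qquad w(\tau)=\epsilon\,(e^{iN\tau_1},\dots,e^{iN\tau_d}).
\end{equation}

Finitely many such balls cover $M$. By induction, it is enough to start from a framed immersed model $(\K',c',\phi',\theta')$ of rank $r$ near a compact set $C'$, and to produce one near $C'\cup C''$.\smallskip

\noindent\emph{Step 3: the transverse derivatives.} Let $\tilde C$ be a compact neighborhood of $C=C'\cap C''$ near which both models are defined. Put $P=\Isom(\K',\mathcal Q)$ and $\gamma(t)=\phi^Q_t\circ\phi_t'^{-1}$. Let
$$\delta:V'_{\psi'}\oplus V^Q_\psi\longrightarrow T_{\psi\circ\psi'^{-1}}P$$
be the differential of $(\psi',\psi)\mapsto\psi\circ\psi'^{-1}$, for fixed $t$. It maps the two summands isomorphically onto the tangent spaces to the fibers of $P\to Q$ and $P\to K'$. If $\delta(v',v)=0$, then $av'=0$ and $av=0$, so both vectors lie in $H^0_t$, and they are equal. Therefore $\theta^Q(v)-\theta'(v')$ vanishes on $\ker\delta$.

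Let $\mathsf e(\tau,y)$ be given by Lemma \ref{stein} for $\gamma$ and $\tilde C$. Choose $\kappa\in(0,\frac14]$ such that, along $\phi^Q$ over $\tilde C$,
\begin{equation}\label{kappa}
\kappa\,(|\theta^Qv|+|\dot w|)\le\tfrac14\,|\theta^Qv+\jmath\dot w|\qquad\text{for all }v\text{ and all }\dot w\in\C^d .
\end{equation}
For $t\in\tilde C$, consider the following condition on a matrix $p$, at the point $(\phi'_t,\phi^Q_t)$:
\begin{equation}\label{approx}
|p\,\partial_y\mathsf e\,\delta(v',v)-\theta^Qv+\theta'v'|<\kappa\,(|\theta'v'|+|\theta^Qv|)\quad\text{for }(v',v)\ne0 .
\end{equation}
As $\partial_y\mathsf e$ is injective, some $p$ makes the left-hand side vanish. The condition is convex in $p$ and open in $(t,p)$. A partition of unity and Weierstrass' theorem give a polynomial matrix $p(t)$ satisfying it on $\tilde C$.\smallskip

\noindent\emph{Step 4: the oscillation.} Given $\epsilon$, choose a polynomial map $b$ with $|b(t)-p(t)\mathsf e(t,\gamma(t))|<\epsilon$ on $\tilde C$. On an open subset of $\C^d\times P=\Isom(\K',\K'')$, define the holomorphic map
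$$F(\tau,y)=p(\tau)\,\mathsf e(\tau,y)-b(\tau)+\jmath\,w(\tau)\in\C^r .$$
By \eqref{approx}, the map $\psi'\mapsto p(t)\mathsf e(t,\phi^Q_t\circ\psi'^{-1})$ is a local biholomorphism at $\phi'_t$, uniformly in $t\in\tilde C$. For real $t$ we have $|w(t)|=\epsilon\sqrt d$. So, for $\epsilon$ small and every $N$, the equation
$$F(t,\phi^Q_t\circ\tilde\phi_t^{-1})=0$$
has a solution $\tilde\phi_t$, smooth in $t$, at distance $O(\epsilon)$ from $\phi'_t$ uniformly in $N$. Fix $\epsilon$ and $b$, with $\epsilon$ so small that $\tilde\phi$ lies in a tubular neighborhood of $\phi'$ on which $\theta'$ is defined, and that \eqref{approx} still holds at $(\tilde\phi_t,\phi^Q_t)$.

At these points, $\partial_\tau(p\,\mathsf e-b)$ is bounded independently of $N$, whereas $\dot w=d_tw\cdot\dot\tau$ has norm $\epsilon N|\dot\tau|$. Fix $N$ so large that $|\partial_\tau(p\,\mathsf e-b)\dot\tau|\le\kappa|\dot w|$. Writing $v''=(v,\dot\tau)$, we get from \eqref{framing}, \eqref{kappa} and \eqref{approx}
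\begin{equation}\label{key}
|dF(\dot\tau,\delta(v',v))-\theta''v''+\theta'v'|\le\tfrac14\,(|\theta'v'|+|\theta''v''|).
\end{equation}
Taking $v'=0$, and then $v''=0$, we see that $dF$ is invertible along the fibers of both submersions $\Isom(\K',\K'')\to K'$ and $\Isom(\K',\K'')\to K''$. So $\Sigma=F^{-1}(0)$ is \'etale over $K'$ and $K''$ near the points $\phi''_t\circ\tilde\phi_t^{-1}$.\smallskip

\noindent\emph{Step 5: conclusion.} With a cut-off function, modify $\phi'$ inside the tubular neighborhood so that it equals $\tilde\phi$ near $C$. Near $C$, the new $c'$ corresponds to $c''$ through $\Sigma$, so it is an immersion. By Lemma \ref{immersion} we can make it an immersion near $C'$. Lemma \ref{glue} now gives an immersed model near $C'\cup C''$.

It remains to frame this model. Near $C$, the gluing identifies $v'$ with $v''$ when $dF(\dot\tau,\delta(v',v))=0$, and this identification is the identity on $H^0_t$. By \eqref{key}, we then have
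$$|\theta''v''-\theta'v'|\le\tfrac14(|\theta'v'|+|\theta''v''|).$$
So no convex combination of $\theta'v'$ and $\theta''v''$ vanishes when $v'\neq0$. A partition of unity on $M$ thus patches $\theta'$ and $\theta''$ into a framing. This proves (i).\smallskip

For (ii), observe that if $dc/dt$ vanishes at $t$ for some model, then so does the Kodaira--Spencer class of $\pi$, whence $h\ge h^0(t)+1$. So Lemma \ref{immersion} applies to all models of rank $h$. Cut the circle into small closed arcs meeting only at their ends, each carrying an immersed model of rank $h$, and add them one at a time. The set $C$ is now finite. For $t\in C$, choose a germ $F:(\Isom(\K',\K''),\phi''_t\circ\phi_t'^{-1})\to(\C^h,0)$ whose differential is invertible on the tangent spaces to both fibers. Then $\Sigma=F^{-1}(0)$ is \'etale over both bases. It carries $\phi''$ to a section $\tilde\phi$ defined near $t$, with $\tilde\phi_t=\phi'_t$. We conclude as in the first paragraph of Step 5.
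\end{proof}

We now describe the germ of $C^\infty(M,K)$ at $c$, for any model over $M$. Take finitely many local embeddings $e_i$ of $K$ covering $c(M)$, and a partition of unity $\chi_i$ on $M$ subordinate to the preimages of their domains. The map
$$\iota_t(z)=\big(\chi_i(t)\,(e_i(z)-e_i(c(t)))\big)_i\in\C^m$$
identifies a neighborhood of $c(t)$ with an analytic subspace $K_t$ of a small ball of $\C^m$. Where $\chi_i(t)\neq0$, this subspace is a graph over an affine image of the $i$-th chart. So it has equations depending smoothly on $t$ locally, and also globally after multiplying them by cut-off functions. We write $K_t=q_t^{-1}(0)$.

\begin{definition}
The \emph{Kuranishi type moduli space} of the model is
$$K^g=\{u\in C^\infty(M,\C^m)\mid q_t(u(t))=0\text{ for all }t\}.$$
If $G_{ij}(x_j,z)$ are transition maps for $\K$, then $G_{ij}(x_j,\iota_t^{-1}u(t))$ defines a deformation $\K^g$ of $\X$ over $K^g$.
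\end{definition}

Here and below, holomorphic functions on $K$ are extended to the ambient spaces of the local embeddings.

\section{Completeness.}\label{seccomplete}

\begin{theorem}\label{complete}
For every model over $M$, the deformation $\K^g\to K^g$ is complete.
\end{theorem}

As in \cite{Do1}, we obtain holomorphic dependence on parameters by working with maps into the total space of $\K$.

\subsection{Beltrami forms}
Let $Y$ be a family over $\operatorname{Spec}\Lambda$. A \emph{trivialization} of $Y$ by $X_t$ is given, in the charts of $Y$, by smooth maps $\alpha$ from open sets of $X_t$ to $\Lambda^n$. They are compatible with the transition maps, and reduce to a diffeomorphism modulo the maximal ideal. We only meet trivializations for which $\partial\alpha$ is invertible. Their \emph{Beltrami forms} $\omega=(\partial\alpha)^{-1}\bar\partial\alpha\in A^1_t\otimes\Lambda$ are called \emph{integrable}. The holomorphic functions on $Y$ correspond to the solutions of $\bar\partial f=\partial f\cdot\omega$. So two trivializations with the same Beltrami form differ by an isomorphism of families.

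Consider a deformation over $B$, and a partition of unity $\rho_j$ on $\X$ subordinate to its charts. For $x\in X_t$ in the $i$-th chart, the map
$$y\longmapsto\sum_j\rho_j(x)\,(d_xx_j)^{-1}\big(g_{ji}(t,y,b)-x_j(x)\big)\in T^{1,0}_xX_t$$
is a local biholomorphism near $y=x_i(x)$. Let $\Exp_i(x,\cdot,b)$ be its inverse. On $B$, these inverses are compatible with the transition maps. Thus $\alpha_i(x,b)=\Exp_i(x,0,b)$ is a trivialization at each $\Lambda$-point of $B$. Patching the Beltrami forms of the $\alpha_i$ by means of the $\rho_i$, we get forms $\omega_t(b)\in A^1_t$. They are smooth in $t$, holomorphic in $b\in U$, zero for $b=0$, and integrable on $B$.

Apply the same construction to $\K$, with $z\in K_t$ in place of $b$. For $\xi\in A^0_t$ small, the maps $\beta_i(x)=\Exp_i(x,\xi(x),z)$ form a trivialization of $\K_z$. Every trivialization close to $\phi_t$ is obtained from a unique $(z,\xi)$, and the same holds over $\Lambda$. Patching their Beltrami forms gives $\Omega_t(z,\xi)\in A^1_t$, defined for all small $(z,\xi)\in\C^m\times A^0_t$. Its value at $x$ is a smooth function of $x$, $z$ and the $1$-jet of $\xi$ at $x$, holomorphic in the last two. We have $d_0\Omega_t(0,\xi)=\bar\partial\xi$. For $z\in K_t$, the kernel of $d(\Omega_t,q_t)$ at $(z,\xi)$ is $V_z$.

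In particular, $c^*V$ is a smooth subbundle of the bundle with fibers $\C^m\times A^0_t$. Let $\ell_t$ be a smooth family of linear maps from $\C^m\times A^0_t$ to the fibers of a vector bundle of rank $r$. We assume that it is given locally by scalar products with smooth sections, and that it is bijective on $V_{c(t)}$. The orthogonal projection onto $V_{c(t)}$ is an example. Put $\Psi_t=(\Omega_t,q_t,\ell_t)$.

\begin{proposition}\label{slice}
There is a map $(t,\omega)\mapsto(z,\xi)\in\C^m\times A^0_t$, defined for $\omega$ in a neighborhood of $0$ in $A^1_t$ which is uniform in $t$, with the following properties. It is smooth, holomorphic in $\omega$, and zero for $\omega=0$. For every integrable $\omega\in A^1_t\otimes\Lambda$ with residue in this neighborhood, it satisfies
\begin{equation}\label{Psi}
\Psi_t(z,\xi)=(\omega,0,0).
\end{equation}
\end{proposition}

\begin{proof}
The operator $L_t=d_0\Psi_t$ is injective. So $L_t^*L_t$ is injective and formally self-adjoint, and it differs from $\bar\partial^*\bar\partial$ by a smoothing operator of finite rank. It is therefore invertible between Sobolev completions. Fix a large Sobolev index $k$. By the implicit function theorem, for $\omega$ small, the equation
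\begin{equation}\label{implicit}
L_t^*\big(\Psi_t(z,\xi)-(\omega,0,0)\big)=0
\end{equation}
has a unique solution in a ball $\mathcal B_t\subset\C^m\times W^{k}$ of radius independent of $t$. We take this radius so small that the linearization of \eqref{implicit} is elliptic and invertible throughout $\mathcal B_t$.

If $\omega$ is smooth, so is $\xi$, by elliptic regularity. The linearization at $(z,\xi)$ is then invertible for every larger Sobolev index. The implicit function theorem for these indices shows that the solution is smooth in $(t,\omega)$ and holomorphic in $\omega$ for the $C^\infty$ topology. By uniqueness, it remains to show that \eqref{Psi} has \emph{some} solution with residue in $\mathcal B_t$.

Let first $\Lambda=\C$. If the claim fails in every uniform neighborhood, it fails for sequences $t_\nu\to t$ and $\omega_\nu\to0$. By (K1) and (K2), there are biholomorphisms $\phi_\nu:(X_{t_\nu},\omega_\nu)\to\K_{z_\nu}$ converging to $\phi_t$. Near the identity of $\K_{c(t)}$, the space $\Isom(\K,\K)$ is a product of an open set of $K$ with a ball of $\C^r$. Write $\psi_{z,v}$ for its elements, where $\psi_{z,v}$ is defined on $\K_z$ and $\psi_{z,0}=\mathrm{id}$. The trivializations $\psi_{z_\nu,v}\circ\phi_\nu$ all have Beltrami form $\omega_\nu$. Applying $\ell_{t_\nu}$ to their coordinates $(z,\xi)$ gives holomorphic maps of $v$. These converge uniformly to a local biholomorphism vanishing at $0$, so they vanish at points $v_\nu\to0$. This solves \eqref{Psi} in $\mathcal B_{t_\nu}$ for $\nu$ large, a contradiction.

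We now argue by induction on the length. Let $\Lambda=\Lambda'/\C\eta$, where $\eta$ is killed by the maximal ideal. Let $\omega$ be integrable over $\Lambda'$, and suppose that \eqref{Psi} is solved over $\Lambda$. As $\K$ is regular, the solution extends to $\Lambda'$ so as to satisfy the first two equations. This remains true if we add $\eta v$, where $v$ lies in the kernel of $d(\Omega_t,q_t)$ at the residue point. This kernel has dimension $r$, and $\ell_t$ is injective on it because $d\Psi_t$ is injective on $\mathcal B_t$. So one choice of $v$ solves the third equation.
\end{proof}

\subsection{Proof of Theorem \ref{complete}}
Given a deformation over $B$, apply Proposition \ref{slice} to $\omega_t(b)$. We get $z(t,b)$ and $\xi(t,b)$, and $f(b)=z(\cdot,b)$ is a morphism from $B$ to $K^g$. At each $\Lambda$-point of $B$, the trivialization $\alpha$ of the deformation and the trivialization $\beta$ of $f^*\K^g$ have the same Beltrami form. So they differ by an isomorphism $\Phi_0$.

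To see that these isomorphisms come from an isomorphism over $B$, work in a chart. Let $\mathbb T$ be the distinguished boundary of a polydisc and, for $y$ in a smaller polydisc, put
$$\Phi(t,y,b)=\frac1{(2\pi i)^n}\int_{x\in\mathbb T}\beta(t,x,b)\,\frac{d_x\alpha^1\wedge\dots\wedge d_x\alpha^n}{\prod_k(\alpha^k(t,x,b)-y^k)} .$$
This map is smooth, and holomorphic in $(y,b)$ for all small $b\in U$. At a $\Lambda$-point of $B$, the integrand is the pull-back by $\alpha$ of the closed form $\Phi_0(\zeta)\,d\zeta/\prod(\zeta^k-y^k)$. Using the linear homotopy from $\alpha$ to the identity and Cauchy's formula, we find $\Phi=\Phi_0$. So $\Phi$ is the required isomorphism.\qed

\begin{remark}
If $b$ is a smooth real parameter, the same formulas show that every smooth deformation of $\X$ is induced from $\K^g$ by a smooth map. The map $\omega\mapsto z$ plays the role of the analytic projection $\Xi_\phi$ of \cite[Theorem 10.1]{Me1}; unlike the latter, it depends on $t$.
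\end{remark}

\section{Versality.}\label{secversal}

\begin{theorem}\label{versal}
A proper CR submersion $\X\to M$ over a compact connected manifold has a versal deformation if and only if $h^0$ is constant on $M$. In that case, one can take as base the space of smooth sections of a smooth family $(S_t)_{t\in M}$, where $S_t$ is a Kuranishi space of $X_t$.
\end{theorem}

\begin{proof}[Proof of the existence]
Take a model over $M$, by Theorem \ref{main}. If $h^0$ is constant, then $a:c^*V\to M\times\C^m$ has constant rank. Its kernels $H^0_t$ and its images $I_t$ are smooth bundles. Using orthogonal projections, put
$$\ell_t(z,\xi)=(\mathrm{pr}_{I_t}z,\ \mathrm{pr}_{H^0_t}\xi).$$
This map is bijective on $V_{c(t)}$. With this choice, the morphism $f$ constructed in the proof of Theorem \ref{complete} takes its values in
$$S=\{u\in K^g\mid \mathrm{pr}_{I_t}u(t)=0\text{ for all }t\}.$$
So the restriction of $\K^g$ to $S$ is complete. Let $v\in T_0S$ have zero Kodaira--Spencer class. Restricting to $X_t$ and using \eqref{exact}, we get $v(t)\in I_t$, hence $v(t)=0$. Thus $S$ is versal. The same argument for a single $t$ shows that $S_t=K_t\cap I_t^\perp$ is versal for $X_t$.
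\end{proof}

\section{End of the proof of Theorem \ref{versal}.}\label{necessity}

Let $\mathcal S\to S$ be versal, and take a model over $M$. There are a morphism $f:K^g\to S$ and an isomorphism $\Phi:\K^g\to f^*\mathcal S$.

Fix a point of $M$ and coordinates $t$ centered at it, and let $O$ be a small ball around $0$. Identify a neighborhood of $c(\overline O)$ with $K_0\subset\C^m$, and trivialize $V$ there. Then
$$D(t)=a(c(t))$$
is a smooth $m\times r$ matrix whose kernel has dimension $h^0(t)$. We must show that its rank is constant near $0$. Put $R=\C[[s_1,\dots,s_d]]$, with maximal ideal $\m$, and $R_N=R/\m^{N+1}$. Let $\hat D(s)$ be the Taylor series of $D$ at $0$.

Tangent vectors to $K^g$ supported in $O$ will be written in the embedding $\iota_0$. Passing to the embeddings $\iota_t$ multiplies them by a matrix which is smooth in $t$ and holomorphic in $u(t)$.

The Kodaira--Spencer class of a tangent vector $w$ at a $\Lambda$-point $u$ of $K^g$ vanishes if and only if there are CR vector fields $\zeta_i$ with
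\begin{equation}\label{lift}
\zeta_i=\partial_xG_{ij}\cdot\zeta_j+\partial_zG_{ij}\cdot w(t).
\end{equation}
This says that $w$ is the image by $a$ of a smooth section of $u^*V$.

\subsection{Translations}
Let $T_s(t)=t+\chi(t)s$ for small $s\in\mathbb R^d$, where $\chi$ is a cut-off function equal to $1$ on $O$. The Taylor expansion in $s$ of $c\circ T_s$ defines, for every $N$, an $R_N$-point $u_N$ of $K^g$. For $\xi\in C_c^\infty(O,\C^r)$, the Taylor expansion of $D(t+s)\xi(t)$ defines a tangent vector $w_N$ at $u_N$. By \eqref{lift}, its Kodaira--Spencer class is zero.

\begin{lemma}\label{killed}
We have $d_{u_N}f(w_N)=0$ for all $N$.
\end{lemma}

\begin{proof}
Let $\Theta_N$ be the sheaf of CR vector fields along the fibers of $u_N^*\K^g$. Taking the Taylor expansion of $\zeta(T_s(t),x)$ in each chart defines an $R_N$-linear isomorphism of sheaves $\Theta_\pi\otimes R_N\simeq\Theta_N$, equal to the identity modulo $\m$. Hence
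$$H^1(\X,\Theta_N)\simeq H^1(\X,\Theta_\pi)\otimes R_N .$$
By induction on $N$, we may assume that $v=d_{u_N}f(w_N)$ has the form $\sum_{|\alpha|=N}s^\alpha v_\alpha$. As $v$ is tangent to $S$ at $f(u_N)$, each $v_\alpha$ lies in $T_0S$. The Kodaira--Spencer class of $v$ is that of $w_N$, so it is zero. Under the isomorphism above it equals $\sum s^\alpha\kappa(v_\alpha)$, where $\kappa$ is the Kodaira--Spencer map of $\mathcal S$. Since $\kappa$ is injective, all the $v_\alpha$ vanish.
\end{proof}

Let $\mathcal D$ be the ring of differential operators in $s$, of finite order, with coefficients in $R$.

\begin{lemma}\label{inverse}
There is an $r\times m$ matrix $P$ over $\mathcal D$ such that $\hat DP\hat D=\hat D$.
\end{lemma}

\begin{proof}
Let $w$ be a tangent vector at a $\Lambda$-point $u$ of $K^g$, with $d_uf(w)=0$. Differentiate along $w$ the identity which says that $\Phi$ intertwines the transition maps. We find that
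$$\zeta_i=-(\partial_x\Phi_i)^{-1}\,\partial_u\Phi_i\cdot w$$
satisfies \eqref{lift}. At $t=0$, it thus defines an element of $u(0)^*V=\Lambda^r$ with image $w(0)$. By the end of section \ref{prelim}, this element is obtained from $w(0)$ and finitely many values of the $\zeta_i$ by a matrix holomorphic in $u(0)$. The resulting expression $\mu_u(w)$ makes sense for all small $u$ and all $w$ in $C^\infty(M,\C^m)$. It is continuous, holomorphic in $u$ and linear in $w$. We have shown that
\begin{equation}\label{mu}
d_uf(w)=0\ \Longrightarrow\ w(0)=a(u(0))\,\mu_u(w)
\end{equation}
for tangent vectors at $\Lambda$-points of $K^g$.

By continuity, there is an integer $k$ such that $|\mu_u(w)|\le\mathrm{const}\,\|w\|_{C^k}$ for $u$ near $0$. By Cauchy's inequalities, all the derivatives of $\mu_u(w)$ in $u$ at $0$ are distributions of order at most $k$ in $w$. Apply \eqref{mu} to $(u_N,w_N)$ for all $N$, as Lemma \ref{killed} allows. We obtain matrices $\mu_\alpha$ of distributions, \emph{all of order at most $k$}, such that
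\begin{equation}\label{series}
\hat D(s)\,\xi(0)=\hat D(s)\sum_\alpha s^\alpha\mu_\alpha\big(D(\cdot+s)\,\xi\big)
\end{equation}
for all $\xi\in C_c^\infty(O,\C^r)$. Here $D(\cdot+s)$ is expanded in powers of $s$.

We now localize at $0$. Let $\chi_\nu(t)=\chi_1(\nu t)$, where $\chi_1\in C^\infty_c(O)$ equals $1$ near $0$. Let $\operatorname{Lim}$ be any linear form on the space of all complex sequences which extends the limit. If $w$ vanishes to order $k+1$ at $0$, then $\|\chi_\nu w\|_{C^k}\to0$. So $\operatorname{Lim}\mu_\alpha(\chi_\nu w)$ depends only on the $k$-jet of $w$ at $0$. Replace $\xi$ with $\chi_\nu\xi$ in \eqref{series}, and apply $\operatorname{Lim}$ to the coefficient of each monomial. We get matrices $P_\gamma$ over $R$ with
$$\hat D(s)\,\xi(0)=\hat D(s)\sum_{|\gamma|\le k}P_\gamma(s)\,\partial_t^\gamma\big(\hat D(s+t)\,\xi(t)\big)\big|_{t=0}.$$
Both sides are linear in the $k$-jet of $\xi$, so the identity remains true for jets with coefficients in $R$. Take the jet of $\xi(t)=\eta(s+t)$, where $\eta\in R^r$. This gives $\hat D\eta=\hat DP(\hat D\eta)$, with $P=\sum P_\gamma\partial_s^\gamma$.
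\end{proof}

\subsection{Constancy of the rank}
\begin{lemma}\label{free}
Let $\hat D$ be a matrix over $R$, and suppose that $\hat DP\hat D=\hat D$ for some matrix $P$ over $\mathcal D$. Then the cokernel $\mathcal N$ of $\hat D:R^r\to R^m$ is a free $R$-module.
\end{lemma}

\begin{proof}
For a left $\mathcal D$-module $\mathcal M$, the operator $\hat DP$ is a projector of $\mathcal M^m$ onto $\hat D\mathcal M^r$. So $\mathcal N\otimes_R\mathcal M$ is a direct summand of $\mathcal M^m$, naturally in $\mathcal M$. Hence $\mathcal N\otimes_R-$ is exact on left $\mathcal D$-modules. A free resolution over $\mathcal D$ is also a free resolution over $R$. It follows that $\operatorname{Tor}_i^R(\mathcal N,\mathcal M)=0$ for all $i>0$.

Take $\mathcal M=\mathcal D/\mathcal D\m$. The class $\delta$ of $1$ is non-zero, and $\m\delta=0$. By Hilbert's syzygy theorem, $\mathcal N$ has a finite minimal free resolution $0\to F_p\to\dots\to F_0$. If $p>0$, the map $F_p\to F_{p-1}$ has its entries in $\m$, so it kills $F_p\otimes\delta$. Then $\operatorname{Tor}_p^R(\mathcal N,\mathcal M)\ne0$, which is impossible. So $p=0$.
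\end{proof}

After multiplying $D$ on both sides by invertible smooth matrices near $0$, we have
$$D=\begin{pmatrix}\mathrm{Id}&0\\0&D_1\end{pmatrix},\qquad D_1(0)=0 .$$
By Lemmas \ref{inverse} and \ref{free}, the cokernel of $\hat D_1$ is free. As $\hat D_1$ has its entries in $\m$, this forces $\hat D_1=0$. So $D_1$ is flat at $0$, and $D_1/|t|^2$ is smooth and flat.

The Kodaira--Spencer map of $\mathcal S$ is injective. By \eqref{lift}, the image by $a$ of the smooth sections of $c^*V$ is therefore the kernel of $d_0f$ in $T_0K^g$. In particular it is closed. Take the cut-off functions $\chi_\nu$ above, with small support. By flatness,
$$D_1\cdot\frac{\chi_1(1-\chi_\nu)}{|t|^2}\longrightarrow\chi_1\frac{D_1}{|t|^2}\qquad\text{in }C^\infty .$$
So the columns of the limit lie in this image. Hence $D_1/|t|^2=D_1Y$ near $0$, for a smooth matrix $Y$. Then $D_1(\mathrm{Id}-|t|^2Y)=0$, and $D_1$ vanishes near $0$. Thus $h^0$ is locally constant, and so constant on $M$.\qed

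\begin{remark}
This proof applies the completeness of $\mathcal S$ to the infinite-di\-men\-sional base $K^g$. We do not know whether the conclusion always holds if completeness is required for finite-dimensional bases only. In the example of subsection \ref{hirz}, discs are enough.
\end{remark}

\section{Examples.}\label{examples}

\subsection{The extra dimension over the circle}
Let $X$ be a curve of genus at least two, with an automorphism $\sigma\ne\mathrm{id}$. Choose a non-constant smooth path $u:[0,1]\to K_X$ in its Kuranishi space, equal to the base point near both ends, with $u(1-t)=u(t)$. Pull back the Kuranishi family and glue the two end fibers by $\sigma$. We get a proper CR submersion over the circle, with $h=0$, which is not a CR bundle.

It has no model of rank $0$. Such a model would give a section $\phi$ of $E$ over $[0,1]$ with $\phi_1=\phi_0\circ\sigma$. But $E$ is Hausdorff, and $E\to[0,1]$ is a local diffeomorphism. The sections $\phi_t$ and $\phi_{1-t}$ agree at $t=\frac12$, hence everywhere, and so $\sigma=\mathrm{id}$.

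Thus Theorem \ref{main}(i) is sharp for $d=1$. The formula of \cite[Theorem 10.1]{Me1}, with the family constructed in \cite[\S 13]{Me1}, would give rank $0$ here. It must be increased by one in this case.

\subsection{Bases of higher dimension}
\begin{proposition}\label{lower}
For $j\ge1$ and $d=2^j+j-1$, there is a CR bundle over a compact connected $d$-manifold all of whose models have rank at least $h+d-j/2$.
\end{proposition}

We have $j\le\log_2d$. For $j=1$, the proposition shows that Theorem \ref{main}(i) is sharp for $d=2$.

\begin{proof}
Cohomology has coefficients in $\mathbb Z/2$. Let $L=\prod_{i=1}^j\mathbb{RP}^{2^i+1}$, with standard classes $x_i\in H^1(L)$ and fundamental group $G=(\mathbb Z/2)^j$. Let $\rho$ be the sum of the $2^j-1$ non-trivial real line bundles on $L$. The polynomial $\prod_{v\in H^1(L)}(T+v)$ involves only the powers $T^{2^l}$. So the only Stiefel--Whitney class of $\rho$ of odd degree which can be non-zero is the top one. It is the Moore determinant
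$$e=\prod_{v\neq0}v=\det\big(x_i^{2^{l-1}}\big)_{1\le i,l\le j}.$$
Only the diagonal term survives in $e^2$, so $e^2=\prod x_i^{2^i}$. Put $y=x_1\cdots x_j$. The zero set $Z$ of a transverse section of $\rho$ has dimension $d$, and $\langle ey,[Z]\rangle=\langle e^2y,[L]\rangle=1$. Let $M$ be a component of $Z$ on which $ey\ne0$.

The manifold $X=\prod_{i=1}^j(\mathbb P^i\times\mathbb P^i)$ has $H^1(X,\Theta)=0$. The group $G$ acts on it by exchanging equal factors, and is the group of components of $\operatorname{Aut}(X)$. Let $\X\to M$ be the bundle with fiber $X$ associated with the $G$-covering induced from $L$.

Take a model of rank $h+k$. By (K2), after shrinking, $K$ is a complex manifold of dimension $k$ and $\K$ is a bundle with fiber $X$. So the $G$-covering of $M$, and with it the class $y$, is pulled back from $K$.

Let $\nu=c^*TK-TM$. Then $w(\nu)=c^*w(K)\,w(L)^{-1}w(\rho)$. The first two factors have only terms of even degree, since $K$ is complex and $w(L)$ is a square. Hence $w_{2^j-1}(\nu)=e$. The Gysin map $c_!$, with values in compactly supported cohomology, satisfies $c_!w_i(\nu)=Sq^ic_!(1)$ \cite{AH}. As $y$ comes from $K$ and $\langle ey,[M]\rangle\ne0$, we have $c_!e\ne0$. So $Sq^{2^j-1}$ does not vanish on the class $c_!(1)$, whose degree is $2k-d$. This gives $2k-d\ge2^j-1=d-j$.
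\end{proof}

\subsection{Hirzebruch surfaces}\label{hirz}
Here the obstruction to versality can be seen directly. Let $\K\to\C$ be the Kuranishi family of $\mathbb F_2$, whose other fibers are $\mathbb P^1\times\mathbb P^1$. The image of $a$ is generated by $z\,\partial/\partial z$. Let $\X=c^*\K$, with $c(t)=e^{it}-1$. By \eqref{lift} and Theorem \ref{complete},
$$H^1(\X,\Theta_\pi)=C^\infty(\mathbb S^1,\C)/(c)=\C .$$
One might expect a disc to be versal. However, for a smooth $b:\mathbb S^1\to\C^*$ with $b(0)=1$, consider the deformation $(c-sb)^*\K$ over a small disc. The parameters $s$ for which $\mathbb F_2$ occurs as a fiber form the arc $\Gamma_b=\{c(t)/b(t)\}$.

Suppose that two of these deformations are induced by maps $f_1,f_2$ into a space $S$ with injective Kodaira--Spencer map. Then $T_0S$ is a line. Choose a continuous linear form $\ell$ which is non-zero on it, and reparametrize the discs so that $\ell f_i(s)=s$. The first non-zero Taylor coefficient of $f_1-f_2$ would lie in $T_0S\cap\ker\ell=0$. So $f_1=f_2$, and the two germs of arcs are conformally equivalent. This is absurd if we take $b=1$, which gives a circle, and another $b$ for which $\Gamma_b$ is not real analytic.

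\subsection{Versal deformations are not unique}
The uniqueness of a versal deformation is another point left open in \cite[\S 16]{Me1}. It fails. Let $\X$ be the product of an elliptic curve with the circle. The germ $S$ of $C^\infty(\mathbb S^1,\C)$ at $0$ is versal. Pull back its deformation by $(u,v)\mapsto u$ to
$$S'=\{(u,v)\in S\times S\mid v=u\,dv/dt\}.$$
Since $S'$ contains $S\times\{0\}$ and has the same tangent space, it is versal too. Every morphism $S\to S'$ has $v=0$, as one sees from the lowest order term of $v$ along a line through the origin. But $S'$ contains the points $(1/(ik),\,e^{-k}e^{ikt})$, which tend to $0$. So $S$ and $S'$ are not isomorphic.

\end{document}
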